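\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbRP}{\mathbb{RP}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Rolle's lemma and the discrete Barner theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
V.~Ovsienko and S.~Tabachnikov proved that a strictly convex closed polygon in
$\bbRP^d$ has at least $d+1$ flattenings. We give a short proof, in which a
discrete Rolle lemma is applied $d$ times to explicit sequences of determinants.
The same argument proves their conjecture that the number of flattenings is at
least the multiplicity of intersection of the polygon with any hyperplane.
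\end{abstract}

\section{Introduction}

A flattening of a smooth curve in $\bbRP^d$ is a point where its contact with the
osculating hyperplane is higher than usual. A closed curve is strictly convex if
any $d-1$ of its points lie on a hyperplane having no further intersections with
it. In 1956 M.~Barner \cite{Ba} proved that {\it a strictly convex curve has at
least $d+1$ flattenings, and at least $k$ if some hyperplane meets it $k$ times}.
This contains the 4-vertex and 6-vertex theorems of S.~Mukhopadhyaya \cite{M} and
the theorem of E.~Ghys on the Schwarzian derivative; see \cite{T} and
\cite[Chapter~4]{OT2}.

V.~Ovsienko and S.~Tabachnikov found a polygonal version of the first assertion:
{\it a strictly convex polygon in $\bbRP^d$ has at least $d+1$ flattenings}
\cite[Theorem~3.11]{OT1}. They left the second as a conjecture
\cite[Conjecture~4.4]{OT1}. Their proof is an induction on the number of vertices.
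After two lemmas on intersection multiplicities, they construct a model simplex,
prove it strictly convex, and identify every strictly convex $(d+1)$-gon with it.
They then show that deleting a vertex preserves strict convexity and does not
increase the number of flattenings. Vertex deletion is also the method of later
work on spherical polygons \cite{GC}. We know of no other proof of the theorem,
and of no earlier proof of the conjecture.

The aim of this note is to prove the theorem directly, on the given polygon.
Flattenings are the sign changes of a sequence of determinants $A_0$. We mark any
$d+1$ vertices and write down further sequences $A_1,\ldots,A_d$. The last one
alternates in sign at the marks, and each $A_{j-1}$ changes sign at least as often
as $A_j$, for the same reason that the derivative of a periodic function changes
sign at least as often as the function. No auxiliary polygon appears, so the model
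simplex, the classification of $(d+1)$-gons and both statements about deletion
are not needed. Putting the marks where a hyperplane crosses the polygon proves
the conjecture.

Let us indicate what is borrowed. The plan of making $d$ steps of Rolle type comes
from the smooth theory, where one projects from a point of the curve and uses
induction on the dimension; see \cite{Ba,T,OT2}. The sign of a cyclic shift is
computed as in \cite[Lemma~3.10]{OT1}. The sign rule of Lemma~\ref{RuleLem} is, for
consecutive vertices, \cite[Lemma~3.12]{OT1}; here we reduce it to the transitivity
of the order on $\bbR$. In Ramsey theory this rule defines transitive colorings
\cite{FPSS}, and it is known for divided differences \cite{EM} and for point
sequences with a cyclic projection \cite{CP}. Our proofs do not rely on any of
these results.

\section{A theorem on plane polygons}\label{PlaneSection}

We first state what the results give in the plane. The proof is postponed to
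Section~\ref{PlaneProof}.

Let $Q$ be a convex plane $n$-gon with no three vertices collinear. A circle or a
conic {\it separates} two points if its equation takes opposite signs at them.

\begin{defi}
Three (respectively, five) consecutive vertices of $Q$ are {\it extremal} if the
circle (respectively, conic) through them does not separate the preceding vertex
from the following one.
\end{defi}

\begin{thm}\label{PlaneThm}
{\rm (a)} Let $n\ge4$, and let no four vertices of $Q$ lie on a circle. If a circle
containing no vertex separates the endpoints of $k$ sides, then $Q$ has at least
$\max(4,k)$ extremal triples.

{\rm (b)} Let $n\ge6$, and let no six vertices of $Q$ lie on a conic. If a conic
containing no vertex separates the endpoints of $k$ sides, then $Q$ has at least
$\max(6,k)$ extremal quintuples.
\end{thm}

The bounds $4$ and $6$ are the discrete vertex theorems of \cite{OT1}, where the
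first is credited to O.~Musin and V.~Sedykh. The bound $k$ is the refinement
anticipated at the end of that paper.

\section{Main Theorem}\label{Main}

\subsection{Polygons and determinants}

Let $d\ge1$, and let $P\subset\bbRP^d$ be a closed polygon with $n\ge d+1$ vertices
$V_i$, indexed modulo $n$. As in \cite{OT1}, polygons are always in general
position: no $d+1$ vertices lie in a hyperplane. Lift the vertices to vectors
$v_i\in\bbR^{d+1}$, $i\in\bbZ$, so that the segments $v_iv_{i+1}$ project to the
edges of $P$ and
$$
v_{i+n}=\varepsilon v_i,\qquad \varepsilon=\pm1 .
$$
A hyperplane $f=0$ containing no vertex crosses the edge $V_iV_{i+1}$ exactly when
$f(v_i)f(v_{i+1})<0$. We recall two definitions from \cite{OT1} in this language.

\begin{defi}
A hyperplane $H$ meets $P$ with {\it multiplicity} $k$ if $k$ is the largest number
such that there are hyperplanes arbitrarily close to $H$ which contain no vertex
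and cross $k$ edges.\footnote{In \cite{OT1} the nearby hyperplanes may also cross
$P$ transversally at a vertex. Such a crossing survives a small perturbation, so
the maximum is the same. Intersections are counted along the polygon.}
The polygon is {\it strictly convex} if any $d-1$ vertices lie on a hyperplane
meeting it with multiplicity $d-1$.
\end{defi}

\begin{defi}
Let $f=0$ be the hyperplane through $V_{t+1},\ldots,V_{t+d}$. These $d$ vertices
form a {\it flattening} if $f(v_t)$ and $f(v_{t+d+1})$ have opposite signs for even
$d$, and the same sign for odd $d$.
\end{defi}

Call a set of integers {\it short} if it is contained in an interval of $n$
consecutive integers. For a short set $I$ of $d+1$ elements, let $[I]$ be the
determinant of the vectors $v_i$, $i\in I$, in increasing order of indices. By
general position, $[I]\ne0$. For a sequence of nonzero numbers $A(t)$, $t\in\bbZ$,
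that is $n$-periodic or $n$-antiperiodic, let $N(A)$ be the number of $t$ modulo
$n$ with $A(t)A(t+1)<0$.

Put $\Delta(t)=[t,\ldots,t+d]$. The form $f=\det(\,\cdot\,,v_{t+1},\ldots,v_{t+d})$
has $f(v_t)=\Delta(t)$ and $f(v_{t+d+1})=(-1)^d\Delta(t+1)$. Thus {\it the number
of flattenings is $N(\Delta)$}.

\subsection{Strict convexity gives a sign rule}

From now on $P$ is strictly convex. The first lemma translates this into
inequalities.

\begin{lem}\label{FormLem}
Let $J$ be an interval of $n$ consecutive integers, let $S\subset J$ have $d-1$
elements, and let $m(i)$ be the number of elements of $S$ less than $i$. There is a
linear form $\varphi$ such that
$$
\varphi(v_s)=0\quad(s\in S),\qquad
(-1)^{m(i)}\varphi(v_i)>0\quad(i\in J\setminus S).
$$
Moreover, $\varepsilon=(-1)^{d-1}$.
\end{lem}

\begin{proof}
Let $\varphi=0$ be a hyperplane of multiplicity $d-1$ through the $V_s$, $s\in S$.
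It contains at most $d$ vertices, and their lifts are linearly independent. So an
arbitrarily small perturbation $\varphi'$ of $\varphi$ can be given any signs at
these vertices, keeping the signs at the others. Going round $P$ from a vertex off
the hyperplane, choose the signs so that $\varphi'(v_{i-1})\varphi'(v_i)<0$
whenever $\varphi(v_i)=0$.

The hyperplane $\varphi'=0$ crosses the $d-1$ edges $V_{s-1}V_s$, $s\in S$, and
therefore no others. Hence $\varphi$ vanishes at no other vertex, and
$\varphi'(v_i)$ changes sign exactly when $i$ reaches an element of $S$ modulo $n$.
Both claims follow, after replacing $\varphi$ by $-\varphi$ if necessary.
\end{proof}

The next lemma comes from projecting the other vertices from the $V_s$, $s\in S$,
to a line, and comparing their positions on it. We write $[S,i,j]$ for
$[S\cup\{i,j\}]$.

\begin{lem}\label{RuleLem}
Let $S$ have $d-1$ elements, let $a<b<c$ lie outside $S$, and let
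$S\cup\{a,b,c\}$ be short. Then $[S,a,c]$ has the sign of $[S,a,b]$ or of
$[S,b,c]$.
\end{lem}

\begin{proof}
Take $J\supset S\cup\{a,b,c\}$ and $\varphi$ as in Lemma~\ref{FormLem}, and let
$v_S$ be the ordered list of the $v_s$. On the plane
$\bbR^{d+1}/\langle v_S\rangle$ we have the nonzero linear form $\varphi$ and the
area form $\det(\,\cdot\,,\,\cdot\,,v_S)$. Write the latter as $\varphi\wedge\psi$,
and put $h(i)=\psi(v_i)/\varphi(v_i)$. For $i<j$ in $J\setminus S$, sorting the
columns gives
$$
[S,i,j]=(-1)^{m(i)+m(j)}\det(v_i,v_j,v_S)
=|\varphi(v_i)\varphi(v_j)|\,\bigl(h(j)-h(i)\bigr).
$$
It remains to note that $h(c)-h(a)$ is the sum of $h(b)-h(a)$ and $h(c)-h(b)$.
\end{proof}

\subsection{Counting flattenings}

\begin{thm}[Ovsienko--Tabachnikov]\label{MainThm}
Every strictly convex polygon in $\bbRP^d$ has at least $d+1$ flattenings.
\end{thm}

We use the following form of Rolle's lemma, modelled on the case
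$B(t)=A(t+1)-A(t)$.

\begin{lem}\label{RolleLem}
Let $A$ and $B$ be $n$-periodic or $n$-antiperiodic sequences of nonzero numbers.
If, for every $t$, the number $A(t+1)$ has the sign of $A(t)$ or of $B(t)$, then
$N(B)\ge N(A)$.
\end{lem}

\begin{proof}
Whenever $A$ changes sign from $t$ to $t+1$, the number $B(t)$ has the new sign.
These new signs alternate, so $B$ changes sign between any two successive such
values of $t$.
\end{proof}

Now mark $k\ge d+1$ vertices of $P$. Their indices, the {\it marks}, form an
increasing sequence $x_p$, $p\in\bbZ$, with $x_{p+k}=x_p+n$. Any $d+1$ successive
marks form a short set, and we put $M_p=[x_{p-d},\ldots,x_p]$.

\begin{pro}\label{MarkPro}
If the numbers $M_p$ alternate in sign, then $P$ has at least $k$ flattenings.
\end{pro}

\begin{proof}
For $0\le j\le d$ and $t\in\bbZ$ put
$$
I_j(t)=\{\text{the $j$ largest marks less than $t$}\}\cup\{t,\ldots,t+d-j\},
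\qquad A_j(t)=[I_j(t)].
$$
These sets are short. This is clear for $j=0$; if $j\ge1$ and
$x_{p-1}<t\le x_p$, then $I_j(t)$ lies between $x_{p-j}$ and $x_{p-j+d}$. Also
$A_j(t+n)=\varepsilon^{d+1}A_j(t)$. We claim that, for $1\le j\le d$,
\begin{equation}\label{StepEq}
A_j(t+1)\ \text{ has the sign of }\ A_j(t)\ \text{ or of }\ A_{j-1}(t).
\end{equation}
If $t$ is a mark, then $I_j(t+1)=I_{j-1}(t)$. Otherwise $t$ does not belong to
$I_j(t+1)$ and lies between its smallest element $a$ and its largest element $c$.
Replacing $c$ by $t$ gives $I_j(t)$, and replacing $a$ by $t$ gives $I_{j-1}(t)$.
So \eqref{StepEq} is Lemma~\ref{RuleLem} with $b=t$.

Since $A_0=\Delta$ and the values $A_d(x_p)=M_p$ alternate in sign,
Lemma~\ref{RolleLem} gives
\[
N(\Delta)=N(A_0)\ge N(A_1)\ge\cdots\ge N(A_d)\ge k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainThm}]
Mark any $d+1$ vertices. Then $M_{p+1}$ is obtained from $M_p$ by moving the first
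column to the last place and multiplying it by $\varepsilon=(-1)^{d-1}$. Hence
$M_{p+1}=(-1)^d\varepsilon M_p=-M_p$, and Proposition~\ref{MarkPro} applies.
\end{proof}

\begin{ex}
Let $d=2$, and let $x<y$ be the last two marks before $t$. The three sequences are
$$
A_2(t)=[x,y,t],\qquad A_1(t)=[y,t,t+1],\qquad A_0(t)=[t,t+1,t+2].
$$
\end{ex}

\begin{rmk}
For fixed $t$, the $A_j(t)$ are determinants of consecutive vertices of the broken
line in which the unmarked vertices before $t$ are skipped. They are thus of the
kind that vertex deletion produces in \cite{OT1}. We count sign changes in the
other direction, fixing $j$ and letting $t$ go round the polygon. This takes $d$
steps for any $n$, and periodicity leaves no boundary terms.
\end{rmk}

\section{Applications}

\subsection{The conjecture of Ovsienko and Tabachnikov}

A different choice of marks gives the second half of Barner's theorem for polygons.

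\begin{thm}\label{FullThm}
If a hyperplane meets a strictly convex polygon $P\subset\bbRP^d$ with multiplicity
$k$, then $P$ has at least $k$ flattenings.
\end{thm}

\begin{proof}
By Theorem~\ref{MainThm} we may assume $k\ge d+2$. Take a hyperplane $f=0$ that
contains no vertex and crosses $k$ edges, and mark the initial vertices of these
edges. The numbers $f(v_{x_p})$ then alternate in sign.

Let $y_0<\cdots<y_{d+1}$ be successive marks. They form a short set because
$k\ge d+2$. Put $D_r=[y_0,\ldots,\widehat{y_r},\ldots,y_{d+1}]$. Applying $f$ to
Cramer's relation $\sum_r(-1)^rD_r\,v_{y_r}=0$, we get
$$
\sum_{r=0}^{d+1}D_r\,|f(v_{y_r})|=0,
$$
so the $D_r$ do not all have the same sign. For $0<r<d+1$, Lemma~\ref{RuleLem} with
$(a,b,c)=(y_0,y_r,y_{d+1})$ shows that $D_r$ has the sign of $D_{d+1}$ or of $D_0$.
Therefore $D_{d+1}$ and $D_0$ have opposite signs. They are an arbitrary pair of
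successive terms of the sequence $M_p$, so Proposition~\ref{MarkPro} applies.
\end{proof}

\subsection{Proof of Theorem \ref{PlaneThm}}\label{PlaneProof}

As in \cite{Ba,OT1}, we use Veronese maps. Send the $i$-th vertex $(x,y)$ of $Q$ to
$$
v_i=(1,x,y,x^2+y^2)\qquad\text{or}\qquad v_i=(1,x,y,x^2,xy,y^2).
$$
These vectors define a polygon $P$ in general position in $\bbRP^d$, where $d=3$ or
$d=5$. Circles, or conics, become hyperplanes, and extremal tuples become
flattenings. The given circle or conic becomes a hyperplane of multiplicity $k$.

To check strict convexity, let $1\le s_1<\cdots<s_{d-1}\le n$. For $d=3$, let
$\varphi$ be the equation of the line through the vertices $s_1,s_2$ of $Q$. For
$d=5$, multiply it by the equation of the line through the vertices $s_3,s_4$. In
both cases $\varphi$ is a linear form in $v_i$. Since $Q$ is convex, we may
normalize it so that $\varphi(v_i)$ has the sign of $\prod_l(i-s_l)$ for
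$1\le i\le n$. As $d-1$ is even, the signs on the two sides of any maximal cyclic
run of $r$ zeros differ by the factor $(-1)^r$. By parity, a nearby hyperplane
containing no vertex crosses at most $r$ of the $r+1$ edges incident to this run.
It therefore crosses at most $d-1$ edges in all, and the perturbation used in
Lemma~\ref{FormLem} attains this number. Thus $P$ is strictly convex, and
Theorems~\ref{MainThm} and \ref{FullThm} complete the proof. \qed

\begin{thebibliography}{99}

\bibitem{Ba}
M.~Barner, {\it \"Uber die Mindestanzahl station\"arer Schmiegebenen bei
geschlossenen streng-konvexen Raumkurven}, Abh. Math. Sem. Univ. Hamburg {\bf 20}
(1956) 196--215.

\bibitem{CP}
W.~Chen \& C.~Pohoata, {\it Above and below}, arXiv:2605.27061 (2026).

\bibitem{EM}
M.~Eli\'a\v{s} \& J.~Matou\v{s}ek, {\it Higher-order Erd\H{o}s--Szekeres theorems},
Adv. Math. {\bf 244} (2013) 1--15; arXiv:1111.3824.

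\bibitem{FPSS}
J.~Fox, J.~Pach, B.~Sudakov \& A.~Suk, {\it Erd\H{o}s--Szekeres-type theorems for
monotone paths and convex bodies}, Proc. London Math. Soc. {\bf 105} (2012)
953--982; arXiv:1105.2097.

\bibitem{M}
S.~Mukhopadhyaya, {\it New methods in the geometry of a plane arc}, Bull. Calcutta
Math. Soc. {\bf 1} (1909) 31--37.

\bibitem{OT1}
V.~Ovsienko \& S.~Tabachnikov, {\it Projective geometry of polygons and discrete
4-vertex and 6-vertex theorems}, Enseign. Math. {\bf 47} (2001) 3--19. Statement
numbers refer to arXiv:math/9909150.

\bibitem{OT2}
V.~Ovsienko \& S.~Tabachnikov, {\it Projective Differential Geometry Old and New},
Cambridge University Press, 2005.

\bibitem{GC}
S.~Pacitti Gentil \& M.~Craizer, {\it A discrete analog of Segre's theorem on
spherical curves}, arXiv:2208.04454 (2022).

\bibitem{T}
S.~Tabachnikov, {\it On zeroes of the Schwarzian derivative}, AMS Transl. Ser.~2,
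vol.~180, 1997, 229--239.

\end{thebibliography}

\end{document}
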